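\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\ep}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\Qset}{\mathbb{Q}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\B}{\widetilde{B}}
\newcommand{\ex}{\mathbf{ex}}
\newcommand{\inv}{\mathbf{inv}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
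\newcommand{\uP}{\underline{\Phi}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\MaxSpec}{MaxSpec}

\begin{document}

\title[Cluster Algebras and Division Algebras]{Root of Unity Quantum Cluster Algebras via Their Division Algebras of Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum cluster algebras at roots of unity, maximal orders, Cayley--Hamilton algebras, Azumaya loci}
\subjclass[2020]{Primary: 13F60, Secondary: 16H10, 16R30}

\begin{abstract}
Huang, L\^e and Yakimov showed that root of unity upper quantum cluster algebras are maximal orders, and are Cayley--Hamilton algebras over central copies of classical upper cluster algebras. We give short proofs of these theorems, including the assertions on traces, Azumaya loci and finite generation. The proofs rest on the decomposition of the ambient division algebra into lines spanned by monomials. The only computation with a mutation is one use of the $q$-binomial theorem, and no structure theory of quantum tori or of Cayley--Hamilton algebras is assumed. The argument removes the connectedness hypothesis on the set of seeds. It also yields a condition on the base ring, absent from the original statement, that is necessary and sufficient for maximality.
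\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cayley--Hamilton algebras and maximal orders}
Maximal orders are the noncommutative counterparts of normal domains. Procesi's Cayley--Hamilton algebras \cite{P2} retain one of their main features, a trace for which every element satisfies a characteristic equation, and allow the trace to take values in a smaller central subalgebra. Both structures are basic tools in the representation theory of quantum groups at roots of unity \cite{DP}.

In cluster theory, Nguyen, Trampel and Yakimov \cite{NTY} defined root of unity versions of the quantum cluster algebras of Berenstein and Zelevinsky \cite{BZ}. Huang, L\^e and Yakimov \cite{HLY} constructed both structures on the corresponding upper algebras, and on intersections of mixed quantum tori over sets of seeds. Their results have since been used to study Azumaya loci \cite{MNTY} and automorphism groups \cite{WY}. The proofs in \cite{HLY} are the only ones known to us.

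\subsection{From pairs of seeds to a single division algebra}
The longest step in \cite{HLY} is the comparison of the regular traces of different seeds. Two adjacent mixed tori are each split into three summands, the intersections of the summands are computed \cite[Theorem 4.2]{HLY}, and the outcome is carried along paths in the exchange graph. Maximality, the Azumaya property and finite generation are then derived from three results of De Concini and Procesi \cite[Theorem 6.5, Proposition 7.2, Theorem 4.5]{DP}.

We work instead in the division algebra $\FF$ that contains all the seeds. Over a suitable central subfield, $\FF$ is a direct sum of finitely many lines spanned by monomials. We use this in two ways.
\begin{enumerate}
\item[(a)] \emph{Multiplication by a monomial permutes the lines.} This computes all the traces. The subfield $L$ generated by the $\ell$-th powers of a cluster does not depend on the seed. So the regular traces of all seeds are restrictions of one map, the trace of $\FF$ over $L$, and there is nothing to compare.
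\item[(b)] \emph{Over the center, the lines are the eigenspaces of conjugation by monomials.} Hence every sub-bimodule of $\FF$ over a quantum torus is generated by central elements. Applied to an ideal, this gives the Azumaya property. Applied to an overring, and followed by a look at leading terms, it gives maximality.
\end{enumerate}
Finite generation takes one paragraph, given the Nagata--Higman theorem, whose short proof we include. Beyond the definitions and textbook algebra, the only result we import is the Laurent phenomenon of \cite{NTY}. It is an input to \cite{HLY} too, and it is needed even to state the results on Azumaya loci.

Several of the ideas have precedents. Traces over fraction fields of central subalgebras were used for skein algebras in \cite{AF,FKL,W}. The mutation rule for $\ell$-th powers is \cite[Proposition 4.4]{NTY}. The resulting inclusion of fields is noted in \cite[Sect. 3.1]{HLY}, but there only the reduced trace is treated as a map on $\FF$. For ideals, (b) is a standard property of quantum tori \cite{GL}. Leading term arguments are classical for monoid rings \cite[\S 12]{G}, and quantum monoid algebras were shown to be maximal orders in \cite{RZ,Pa}. We keep the localization argument of \cite[Theorem 5.1(6)]{HLY} for passing from one seed to an intersection. The use of the Nagata--Higman theorem for finiteness over traces goes back to Procesi \cite{P1}.

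\subsection{Statements of main results}
Let $\kk$ be an integral domain of characteristic $0$, let $\ep^{1/2}$ be a primitive $\ell$-th root of unity, and put $A=\kk[\ep^{1/2}]$. We fix a mutation class of root of unity quantum seeds in a division algebra $\FF$; the definitions are recalled in Sect. \ref{seeds}. A seed $\Sigma$ has cluster variables $x_1,\dots,x_N$, monomials $x^f$ for $f\in\Zset^N$, a form $\La$ with values in $\Zset/\ell$, and algebras
\[
C_\Sigma\subseteq T^{\geq}_\Sigma\subseteq T_\Sigma .
\]
Here $T_\Sigma$ is the quantum torus, $T^\geq_\Sigma$ is the mixed quantum torus, and $C_\Sigma$ is the central subalgebra spanned by the monomials of $T^\geq_\Sigma$ with exponents in $\ell\Zset^N$. Put
\[
y_\Sigma=x_1^\ell\cdots x_N^\ell,\qquad
\Gamma=\{f\in\Zset^N\mid 2\La(f,g)=0 \text{ for all } g\in\Zset^N\}.
\]
For a nonempty set of seeds $\Theta$, let
\[
U_\Theta=\bigcap_{\Sigma\in\Theta}T^\geq_\Sigma,\qquad C_\Theta=\bigcap_{\Sigma\in\Theta}C_\Sigma .
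\]
When $\Theta$ is the whole mutation class, $U_\Theta$ is the root of unity upper quantum cluster algebra. We write $Q$ for the center of $\FF$ and $d^2=\dim_Q\FF$.

\begin{thmA}
For every $\ell$ and every nonempty set of seeds $\Theta$, the following hold.
\begin{enumerate}
\item $U_\Theta$ is an order in the central simple algebra $\FF$. For each $\Sigma\in\Theta$ we have $d^2=[\Zset^N:\Gamma]$, and the reduced trace of $U_\Theta$ is the restriction of that of $T_\Sigma$, which is given by
\begin{equation}\label{red}
\tr_{\red}(x^f)=\begin{cases} d\,x^f, & f\in\Gamma,\\ 0, & f\notin\Gamma.\end{cases}
\end{equation}
The triple $(U_\Theta,\ZZ(U_\Theta),\tr_{\red})$ is a Cayley--Hamilton algebra of degree $d$.
\item $U_\Theta$ is a maximal order if and only if $A$ is completely integrally closed. In particular, it is one when $\kk$ is a field or $\Zset$.
\item If $\kk$ is an algebraically closed field, then the Azumaya locus of $U_\Theta$ contains $\MaxSpec\ZZ(U_\Theta)[y_\Sigma^{-1}]$ for all $\Sigma\in\Theta$.
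\end{enumerate}
\end{thmA}

The algebra $T^\geq_\Sigma$ is free of rank $\ell^N$ over $C_\Sigma$. Let $\tr^\Sigma_{\reg}:T^\geq_\Sigma\to C_\Sigma$ be the trace of left multiplication.

\begin{thmB}
Suppose that $\ell$ is odd and coprime to the skew-symmetrizing integers $d_k$ of the exchange matrix. For every nonempty set of seeds $\Theta$, connected or not, the following hold.
\begin{enumerate}
\item The maps $\tr^\Sigma_{\reg}$, $\Sigma\in\Theta$, have a common restriction $\tr_{\reg}$ to $U_\Theta$.
\item $\tr_{\reg}(U_\Theta)\subseteq C_\Theta$.
\item $(U_\Theta,C_\Theta,\tr_{\reg})$ is a Cayley--Hamilton algebra of degree $\ell^N$.
\item Let $\kk$ be a field containing $\ep^{1/2}$. The $\kk$-algebra $U_\Theta$ is finitely generated exactly when $C_\Theta$ is finitely generated and $U_\Theta$ is a finite $C_\Theta$-module.
\item If $\kk$ is an algebraically closed field, then the fully Azumaya locus of $U_\Theta$ with respect to $C_\Theta$ contains $\MaxSpec C_\Theta[y_\Sigma^{-1}]$ for all $\Sigma\in\Theta$.
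\end{enumerate}
\end{thmB}

When $\Theta$ is the whole mutation class, $C_\Theta$ is the classical upper cluster algebra over $A$, and the sets in (5) are the tori that make up its cluster $\mathcal A$-variety; see Remark \ref{classical}.

The same lemmas give the results of \cite{HLY} on monomial subalgebras. For a submonoid $\Phi\subseteq\Zset^N$, let $\uP$ be the group it generates, and let $\BA_\Sigma(\Phi)$ be the $A$-span of the monomials $x^f$, $f\in\Phi$.

\begin{thmC}
The following hold for every $\ell$.
\begin{enumerate}
\item Choose a submonoid $\Phi_\Sigma$ for each $\Sigma\in\Theta$, and put $\BA=\bigcap_\Sigma\BA_\Sigma(\Phi_\Sigma)$. The reduced traces of the tori $T_\Sigma$ agree on $\BA$ and map it into
\[
\BA\cap Q\subseteq\textstyle\bigcap_\Sigma\ZZ(\BA_\Sigma(\Phi_\Sigma)).
\]
The triple $(\BA,\BA\cap Q,\tr_{\red})$ is a Cayley--Hamilton algebra of degree $d$. The inclusion is an equality if every $\Phi_\Sigma$ generates $\Zset^N$.
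\item With its own center and reduced trace, $\BA_\Sigma(\Phi)$ is a Cayley--Hamilton algebra of degree $[\uP:\Ker(2\La|_{\uP})]^{1/2}$.
\item $\BA_\Sigma(\Phi)$ is a maximal order if and only if $A$ is completely integrally closed and $\Phi$ is integrally convex and integrally closed.
\end{enumerate}
\end{thmC}

These are Theorems A--C of \cite{HLY}, with one strengthening and three corrections. The strengthening is that $\Theta$ need not be connected in Theorem B. The corrections are as follows.
\begin{itemize}
\item Maximality is asserted in \cite{HLY} over every integral domain $\kk$ of characteristic $0$. In that generality it is false (Example \ref{base}). Theorem A(2) proves it over exactly those $\kk$ for which it is true.
\item The trace formula is stated there with $\Ker\La$ in place of $\Gamma$. The two lattices agree for odd $\ell$, but for even $\ell$ one needs $\Gamma$ (Example \ref{even}).
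\item In Theorem C(1), the central subalgebra cannot always be taken to be the intersection of the centers (Remark \ref{linear}).
\end{itemize}

Sect. \ref{prelim} fixes the definitions, and Sect. \ref{lines} proves the two lemmas behind (a) and (b). Parts (1)--(4) of Theorem B are proved in Sect. \ref{CH}, and Theorem A and Theorem B(5) in Sect. \ref{max}. Sect. \ref{examples} shows that the hypotheses are needed. Sect. \ref{monomial} proves Theorem C.

\medskip
\noindent\textbf{Notation.} We write $\ZZ(R)$ for the center of a ring $R$, $\Tr$ for the trace of a matrix, and $K$ for the fraction field of $A$. The set $\Nset$ contains $0$. A product of two additive subgroups of a ring consists of finite sums of products. Numbered references to \cite{HLY} are to its arXiv version.

\section{Preliminaries on Cayley--Hamilton algebras and cluster algebras}\label{prelim}

This section collects the definitions. In the first two subsections, $\FF$ is any division algebra of characteristic $0$ and of finite dimension $d^2$ over its center $Q$.

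\subsection{Cayley--Hamilton algebras}
By Newton's identities, the nonleading coefficients of the characteristic polynomial of an $n\times n$ matrix $a$ are universal polynomials over $\Zset[1/n!]$ in $\Tr(a),\dots,\Tr(a^n)$, without constant term.

\begin{definition}
Let $R\subseteq\FF$ be a subring, $C\subseteq\ZZ(R)$ a subring, and $\tr:R\to C$ a $C$-linear map with $\tr(ab)=\tr(ba)$. Let $\chi_a$ be the monic polynomial of degree $n$ obtained by substituting $\tr(a^j)$ for $\Tr(a^j)$ in these expressions. The triple $(R,C,\tr)$ is a \emph{Cayley--Hamilton algebra of degree $n$} if $\tr(1)=n$ and $\chi_a(a)=0$ for all $a\in R$.
\end{definition}

If $L\subseteq Q$ is a subfield with $n=\dim_L\FF<\infty$, left multiplication embeds $\FF$ in $M_n(L)$. We denote the resulting trace by $\tr_L:\FF\to L$. A splitting field $E$ of $\FF$ gives an embedding in $M_d(E)$, and the resulting trace is the \emph{reduced trace} $\tr_{\red}$. As $M_d(E)$ is a sum of $d$ copies of the module $E^d$, we have $\tr_Q=d\tr_{\red}$.

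\begin{lemma}\label{restrict}
Let $(L,\tr,n)$ be either $(L,\tr_L,\dim_L\FF)$ or $(Q,\tr_{\red},d)$. If $R\subseteq\FF$ is a subring with $\tr(R)\subseteq R$, then $(R,R\cap L,\tr)$ is a Cayley--Hamilton algebra of degree $n$.
\end{lemma}

\begin{proof}
Apply the Cayley--Hamilton theorem to the matrix that represents $a\in R$.
\end{proof}

\subsection{Maximal orders}
As in \cite{HLY}, we use the terminology of \cite[Ch. 3 and 5]{MR}. A subring $R\subseteq\FF$ is an \emph{order} if every element of $\FF$ is both a left and a right fraction of elements of $R$. Its reduced trace is the restriction of that of $\FF$. An order $R$ is \emph{maximal} if no strictly larger subring $R'\subseteq\FF$ satisfies $aR'b\subseteq R$ for some nonzero $a,b\in\FF$. Our orders will have central denominators:
\begin{equation}\label{central}
\FF=\{r/z\mid r\in R,\ 0\neq z\in R\cap Q\}.
\end{equation}

\begin{lemma}\label{criterion}
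A subring $R$ satisfying \eqref{central} is an order with center $R\cap Q$. It is maximal if and only if it is the only subring $R'\supseteq R$ of $\FF$ such that $zR'\subseteq R$ for some nonzero $z\in R\cap Q$.
\end{lemma}

\begin{proof}
The first claim is clear. If $aR'b\subseteq R$, write $a^{-1}=r_1/z_1$ and $b^{-1}=r_2/z_2$ as in \eqref{central}. Then $z_1z_2R'\subseteq r_1Rr_2\subseteq R$.
\end{proof}

A commutative domain $D$ is \emph{completely integrally closed} if it contains every element $c$ of its fraction field such that $c_0c^n\in D$ for some nonzero $c_0\in D$ and all $n\in\Nset$. Unique factorization domains and normal Noetherian domains have this property. Likewise, a submonoid $\Phi\subseteq\Zset^N$ is \emph{completely integrally closed} if it contains every $f\in\uP$ such that $g+nf\in\Phi$ for some $g\in\Phi$ and all $n\in\Nset$.

A maximal ideal $\mm$ of $\ZZ(R)$ lies in the \emph{Azumaya locus} of $R$ if $R_\mm$ is an Azumaya algebra over $\ZZ(R)_\mm$. This means that $R_\mm$ is free of finite rank and $R/\mm R$ is central simple over the residue field. A maximal ideal of a central subalgebra $C$ lies in the \emph{fully Azumaya locus} if all maximal ideals of $\ZZ(R)$ above it lie in the Azumaya locus.

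\subsection{Root of unity quantum cluster algebras}\label{seeds}
Let $\FF$ be a division algebra over $K$. A \emph{toric frame} of $\FF$ is a family of $A$-linearly independent elements $x^f\in\FF$, $f\in\Zset^N$, such that
\[
x^fx^g=\ep^{\La(f,g)/2}x^{f+g}
\]
for a skew-symmetric bilinear form $\La$ with values in $\Zset/\ell$, and such that $\FF$ is the skew field of fractions of their $A$-span $T$. We put $x_i=x^{e_i}$, where $e_1,\dots,e_N$ is the standard basis of $\Zset^N$.

Fix disjoint subsets $\ex,\inv\subseteq\{1,\dots,N\}$. A \emph{seed} $\Sigma$ consists of a toric frame and an integer matrix $\B=(b_{ik})$ with columns $b^k\in\Zset^N$, $k\in\ex$. The $\ex\times\ex$ part of $\B$ must be skew-symmetrized by $\diag(d_k)$ for positive integers $d_k$ such that
\begin{equation}\label{compatible}
\La(b^k,f)=d_kf_k\ \text{ in }\Zset/\ell\qquad(k\in\ex,\ f\in\Zset^N).
\end{equation}
We write $T_\Sigma$ for $T$. The \emph{mixed quantum torus} $T^\geq_\Sigma$ is spanned by the $x^f$ with $f_j\geq0$ for all $j\notin\ex\cup\inv$.

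\emph{Mutation} at $k\in\ex$ applies the usual matrix mutation to $\B$, keeps $x_i$ for $i\neq k$, and replaces $x_k$ by
\[
x_k'=x^{-e_k+b^k_+}+x^{-e_k+b^k_-},\qquad\text{where } (b^k_\pm)_i=\max(\pm b_{ik},0).
\]
It is an involution on the seeds of $\FF$ and does not change the integers $d_k$ \cite[Sect. 3]{NTY}. All seeds considered below lie in one mutation class.

\begin{theorem}[Laurent phenomenon, {\cite[Theorem 3.10]{NTY}}]\label{Laurent}
The cluster variables of every seed lie in the mixed quantum torus of every seed.
\end{theorem}

This is stated in \cite{NTY} over $\Zset[\ep^{1/2}]$, and it persists over $A$ by extension of scalars.

\section{The division algebra of a root of unity quantum torus}\label{lines}

In this section we fix a toric frame of $\FF$; no exchange matrix is involved. We write $\BA(\Phi)$ for the $A$-span of the $x^f$ with $f\in\Phi$. Since
\begin{equation}\label{conj}
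x^gx^f(x^g)^{-1}=\ep^{\La(g,f)}x^f,
\end{equation}
the monomial $x^f$ is central in $\FF$ if and only if $f\in\Gamma$. Note that $\ell\Zset^N\subseteq\Gamma$.

\subsection{Traces}

\begin{lemma}\label{trace}
Let $H$ be a subgroup with $\ell\Zset^N\subseteq H\subseteq\Gamma$, and let $\Delta$ be a set of representatives of $\Zset^N/H$. Let $L_H\subseteq\FF$ be the fraction field of $\BA(H)$. Then
\[
\FF=\bigoplus_{f\in\Delta}L_Hx^f
\qquad\text{and}\qquad
\tr_{L_H}(x^f)=\begin{cases}[\Zset^N:H]\,x^f,& f\in H,\\ 0,& f\notin H.\end{cases}
\]
\end{lemma}

\begin{proof}
The $x^f$, $f\in\Delta$, are a basis of $T$ over $\BA(H)$, hence of $L_HT$ over $L_H$. The ring $L_HT$ is a finite dimensional domain over a field. It is therefore a division ring, and so equals $\FF$. For $f\in H$, multiplication by $x^f$ is a scalar. For $f\notin H$, it permutes the lines $L_Hx^g$, $g\in\Delta$, and fixes none of them.
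\end{proof}

\subsection{The center and bimodules}
Put $T_K=KT$ and $Z_K=K\BA(\Gamma)$. Choosing a basis of $\Gamma$ shows that $Z_K$ is a Laurent polynomial ring over $K$.

\begin{lemma}\label{bimodule}
\hfill
\begin{enumerate}
\item The center $Q$ of $\FF$ is the fraction field of $Z_K$, and $T_K\cap Q=Z_K$. Moreover $d^2=[\Zset^N:\Gamma]$, and \eqref{red} holds.
\item Every $T_K$-sub-bimodule $I\subseteq\FF$ satisfies $I=(I\cap Q)\,T_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $H=\Gamma$ in Lemma \ref{trace}. By \eqref{conj}, the conjugations by the $x^g$ act on the line $L_\Gamma x^f$ through the $K$-valued character $g\mapsto\ep^{\La(g,f)}$. These characters are distinct for distinct $f\in\Delta$, so the lines are the joint eigenspaces. The center lies in the eigenspace of the trivial character, whence $Q=L_\Gamma$. The rest of (1) follows from Lemma \ref{trace}, from $T_K=\bigoplus_{f\in\Delta}Z_Kx^f$, and from $\tr_Q=d\tr_{\red}$.

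A sub-bimodule $I$ is a $K$-subspace stable under these conjugations. It is thus the sum of its intersections with the eigenspaces. Since $x^f$ is a unit of $T_K$, we have $I\cap Qx^f=(I\cap Q)x^f$. This proves (2).
\end{proof}

\section{The Cayley--Hamilton structure on $(U_\Theta,C_\Theta)$}\label{CH}

In this section we prove parts (1)--(4) of Theorem B. We assume that $\ell$ is odd and coprime to all $d_k$.

\subsection{The field of $\ell$-th powers}

\begin{lemma}\label{field}
The central subfield $L=K(x_1^\ell,\dots,x_N^\ell)$ of $\FF$ is the same for all seeds.
\end{lemma}

\begin{proof}
As $\ell$ is odd, $\La(f,f)=0$ and $(x^f)^\ell=x^{\ell f}$ for all $f$. Write $x_k'=x^\alpha+x^\beta$, where $\alpha=-e_k+b^k_+$ and $\beta=-e_k+b^k_-$. Then $\alpha=\beta+b^k$ and $\beta_k=-1$, so \eqref{compatible} gives $\La(\alpha,\beta)=-d_k$. Thus $x^\alpha x^\beta=q\,x^\beta x^\alpha$, where $q=\ep^{-d_k}$ is a primitive $\ell$-th root of unity. The $q$-binomial theorem gives $(x_k')^\ell=x^{\ell\alpha}+x^{\ell\beta}$, that is,
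\begin{equation}\label{power}
x_k^\ell\,(x'_k)^\ell=\prod_{b_{ik}>0}(x_i^\ell)^{b_{ik}}+\prod_{b_{ik}<0}(x_i^\ell)^{-b_{ik}}.
\end{equation}
Hence replacing $x_k^\ell$ by $(x'_k)^\ell$ does not change the field.
\end{proof}

\begin{remark}\label{classical}
Equation \eqref{power} is the classical exchange relation. So the pairs $((x_i^\ell)_i,\B)$ run through a mutation class of classical seeds of $L$, and the $C_\Sigma$ are their mixed Laurent rings over $A$. Their intersection over all seeds is, by definition, the classical upper cluster algebra.
\end{remark}

\subsection{The regular trace}

\begin{proof}[Proof of Theorem B(1)--(3)]
Let $\Sigma$ be any seed. Its monomials $x^f$ with $0\leq f_i<\ell$ form a basis of $T^\geq_\Sigma$ over $C_\Sigma$. By Lemma \ref{trace} with $H=\ell\Zset^N$, they also form a basis of $\FF$ over $L$. Therefore
\[
T^\geq_\Sigma\cap L=C_\Sigma\qquad\text{and}\qquad\tr^\Sigma_{\reg}=\tr_L|_{T^\geq_\Sigma}.
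\]
By Lemma \ref{field}, the map $\tr_L$ does not depend on $\Sigma$, which proves (1). Intersecting over $\Theta$ gives $\tr_L(U_\Theta)\subseteq C_\Theta=U_\Theta\cap L$. This is (2), and (3) follows from Lemma \ref{restrict}.
\end{proof}

\subsection{Finite generation}
The next lemma is the Nagata--Higman theorem \cite{N,H}. The proof is due to Higgins; see \cite[Appendix C]{J}.

\begin{lemma}\label{NH}
If a nonunital $\Qset$-algebra $J$ satisfies $a^n=0$ for all $a\in J$, then $J^{2^n-1}=0$.
\end{lemma}

\begin{proof}
The case $n=1$ is trivial, so let $n\geq2$. Linearization gives $\sum_{i=0}^{n-1}a^iba^{n-1-i}=0$ for $a,b\in J$. For $a,b,c\in J$, consider
\[
\sum_{i,j=0}^{n-1}a^i\,c\,b^j\,a^{n-1-i}\,b^{n-1-j}.
\]
Summing first over $i$ gives $0$, and summing first over $j$ gives $n\,a^{n-1}cb^{n-1}$. So the ideal $I$ generated by the $(n-1)$-th powers satisfies $IJI=0$. By induction, $J^{2^{n-1}-1}\subseteq I$, and the claim follows.
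\end{proof}

\begin{proof}[Proof of Theorem B(4)]
Write $U=U_\Theta$, $C=C_\Theta$ and $n=\ell^N$. A module-finite algebra over a finitely generated algebra is finitely generated. Conversely, let $U$ be generated by a finite dimensional subspace $V$ containing $1$. Consider the graded ring
\[
S=\bigoplus_{i\geq0}CV^it^i\subseteq U[t]\subseteq M_n(L[t]).
\]
It contains $C[t]$. Let $S_+$ be its part of positive degree, and let $a\in S_+$. By part (2), the traces of $a,a^2,\dots$ lie in $tC[t]$. By Newton's identities, so do the nonleading coefficients of the characteristic polynomial of $a$. Hence $a^n\in tS$. Lemma \ref{NH}, applied to $S_+/tS$, gives $S_+^m\subseteq tS$ for $m=2^n-1$. In degree $m$ this yields $V^m\subseteq CV^{m-1}$.

Choose a finitely generated subalgebra $C_0\subseteq C$ with $V^m\subseteq C_0V^{m-1}$. Then $C_0V^{m-1}$ contains $1$ and is stable under multiplication by $V$, so it equals $U$. Thus $U$ is a finite module over the Noetherian ring $C_0$, and so is its submodule $C$. Both assertions follow.
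\end{proof}

\section{Maximal orders and Azumaya loci}\label{max}

In this section we prove Theorem A and Theorem B(5). Until the last proof, $\ell$ is arbitrary.

\subsection{One toric frame}

\begin{proposition}\label{one}
Let $\Phi$ be a submonoid that generates the group $\Zset^N$. Then $\BA(\Phi)$ satisfies \eqref{central}. If $A$ and $\Phi$ are completely integrally closed, then $\BA(\Phi)$ is a maximal order.
\end{proposition}

\begin{proof}
If $f=f'-f''$ with $f',f''\in\Phi$, then $x^f=x^{f'+(\ell-1)f''}/x^{\ell f''}$. So $T$ is obtained from $\BA(\Phi)$ by inverting central monomials, and \eqref{central} follows from Lemma \ref{trace}. Now let $R\supseteq\BA(\Phi)$ be a subring of $\FF$ with $zR\subseteq\BA(\Phi)$, where $0\neq z\in\BA(\Phi)\cap Q$. By Lemma \ref{criterion}, we must show that $R\subseteq\BA(\Phi)$.

The ring $R'=Z_KR$ contains $T_K$ and satisfies $zR'\subseteq T_K$. If $u\in R'\cap Q$, then $zu^n\in T_K\cap Q=Z_K$ for all $n$. As $Z_K$ is a unique factorization domain, $u\in Z_K$. Lemma \ref{bimodule}(2) now gives $R'=T_K$. So every element of $R$ is a finite $K$-linear combination of monomials.

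Order $\Zset^N$ lexicographically. Let $cx^f$ and $c_0x^g$ be the leading terms of a nonzero $a\in R$ and of $z$. Up to a power of $\ep^{1/2}$, the leading term of $za^n\in\BA(\Phi)$ is $c_0c^nx^{g+nf}$. Hence $c_0c^n\in A$ and $g+nf\in\Phi$ for all $n$, which forces $c\in A$ and $f\in\Phi$. So $cx^f\in\BA(\Phi)$, and $a-cx^f$ is an element of $R$ with fewer terms. By induction, $a\in\BA(\Phi)$.
\end{proof}

\subsection{$U_\Theta$ is a maximal order}
Write $U=U_\Theta$. By Theorem \ref{Laurent}, for every $\Sigma\in\Theta$ we have
\begin{equation}\label{sandwich}
\BA_\Sigma(\Nset^N)\subseteq U\subseteq T^\geq_\Sigma .
\end{equation}

\begin{proof}[Proof of Theorem A(1)--(2)]
(1) The algebra $\BA_\Sigma(\Nset^N)$ satisfies \eqref{central} by Proposition \ref{one}, so $U$ does too. Hence $U$ is an order in $\FF$ with center $U\cap Q$. The reduced traces of $U$ and $T_\Sigma$ are restrictions of that of $\FF$, computed in Lemma \ref{bimodule}(1). By \eqref{red}, this trace preserves each $T^\geq_\Sigma$, and therefore $U$. Lemma \ref{restrict} completes the proof.

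(2) Let $A$ be completely integrally closed. The monoid of exponents of $T^\geq_\Sigma$ is completely integrally closed too, because $g_j+nf_j\geq0$ for all $n$ implies $f_j\geq0$. So $T^\geq_\Sigma$ is a maximal order by Proposition \ref{one}. Let $R\supseteq U$ be a subring of $\FF$ with $zR\subseteq U$, where $0\neq z\in U\cap Q$. By \eqref{sandwich}, the ring $C_\Sigma R$ contains $T^\geq_\Sigma$ and satisfies $zC_\Sigma R\subseteq T^\geq_\Sigma$. Hence $R\subseteq T^\geq_\Sigma$ for all $\Sigma\in\Theta$, that is, $R=U$.

Conversely, let $U$ be maximal. Suppose that $c\in K$ and $c_0c^n\in A$ for all $n$, with $c_0\neq0$. Then $c_0U[c]\subseteq U$, so $c\in U\cap K=A$.
\end{proof}

\subsection{Azumaya loci}
Let $\kk$ be an algebraically closed field, so that $A=K=\kk$. Fix $\Sigma\in\Theta$ and write $y=y_\Sigma$ and $T=T_\Sigma$. By \eqref{sandwich},
\[
U[y^{-1}]=T,\qquad\ZZ(U)[y^{-1}]=Z_K,\qquad C_\Theta[y^{-1}]=\kk[x_1^{\pm\ell},\dots,x_N^{\pm\ell}],
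\]
where the last equality is under the hypothesis of Theorem B, which gives $C_\Theta=U\cap L$. All maximal ideals of these Laurent polynomial rings have residue field $\kk$. They therefore correspond exactly to the maximal ideals of $\ZZ(U)$, respectively $C_\Theta$, that do not contain $y$.

\begin{proof}[Proof of Theorem A(3)]
Let $\nn$ be a maximal ideal of $Z_K$ and put $\mm=\nn\cap\ZZ(U)$. Then $U_\mm=T_\nn$ is free of rank $d^2$ over $\ZZ(U)_\mm$, and $U/\mm U=T/\nn T$. A proper ideal of $T$ containing $\nn$ meets $Z_K$ in $\nn$, so it equals $\nn T$ by Lemma \ref{bimodule}(2). Thus $T/\nn T$ is a simple $\kk$-algebra of dimension $d^2$, that is, $U/\mm U\cong M_d(\kk)$.
\end{proof}

\begin{proof}[Proof of Theorem B(5)]
If a maximal ideal of $C_\Theta$ does not contain $y$, then no maximal ideal of $\ZZ(U)$ above it contains $y$. Apply Theorem A(3).
\end{proof}

\section{Examples}\label{examples}

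The three examples in this section account for the condition on $A$, the choice of $\Gamma$, and the coprimality assumption in Theorem B.

\begin{example}\label{base}
Let $\kk=\Qset[s^2,s^3]$, where $s$ is an indeterminate. Then $s\in K\setminus A$, and
\[
U_\Theta\subsetneq U_\Theta[s]\subseteq s^{-2}U_\Theta
\]
for every $\ell$ and $\Theta$. So none of the algebras $U_\Theta$ is a maximal order over this base ring.
\end{example}

\begin{example}\label{even}
Let $\ell=N=2$, $\ex=\varnothing$ and $\La(e_1,e_2)=1$, with $\La(e_i,e_i)=0$. Then $\ep=1$, so $\FF$ is commutative, $d=1$ and $\Gamma=\Zset^2$. However, $\Ker\La$ has index $4$.
\end{example}

\begin{example}
Let $\ell>1$, $N=2$, $\ex=\{1\}$, $b^1=e_2$, $d_1=\ell$ and $\La=0$. Then $x_1'=(1+x_2)/x_1$. The regular trace of $(x_1')^\ell$ is $\ell^2(1+x_2^\ell)x_1^{-\ell}$ in the initial seed and $\ell^2(1+x_2)^\ell x_1^{-\ell}$ in the mutated one. So Theorem B(1) can fail when $\ell$ is not coprime to the $d_k$.
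\end{example}

\section{Monomial subalgebras and their intersections}\label{monomial}

In this section we deduce Theorem C. Nothing here is used in Theorems A and B.

\subsection{Monoids}
Following \cite[Sect. 8.2]{HLY}, call a submonoid $\Phi\subseteq\Zset^N$ \emph{integrally convex} if it contains all points of $\uP$ on segments between points of $\Phi$. Call it \emph{integrally closed} if the rays from $0$ through nonzero points of $\Phi$ form a closed subset of the space of rays through nonzero points of $\uP$.

\begin{lemma}\label{monoid}
$\Phi$ is completely integrally closed if and only if it is integrally convex and integrally closed.
\end{lemma}

\begin{proof}
We may assume that $\uP=\Zset^N$. Let $\Phi$ be integrally convex and integrally closed, and suppose that $g+nf\in\Phi$ for all $n$, with $f\neq0$. The rays through $g+nf$ converge to the ray through $f$. So $kf\in\Phi$ for some integer $k>0$, and $f\in\Phi$ by convexity.

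Conversely, let $\Phi$ be completely integrally closed, and let $\sigma\subseteq\Rset^N$ be the convex cone that it spans. It is enough to show that $\overline\sigma\cap\Zset^N=\Phi$.

First let $f\in\sigma\cap\Zset^N$. By Carath\'eodory's theorem, $f$ is a nonnegative combination of linearly independent elements of $\Phi$. The coefficients are rational, so $kf\in\Phi$ for some integer $k>0$. Write $f=f'-f''$ with $f',f''\in\Phi$. For $n=mk+r$ with $0\leq r<k$, we have
\[
kf''+nf=(k-r)f''+rf'+m(kf)\in\Phi .
\]
Hence $f\in\Phi$. Now let $f\in\overline\sigma\cap\Zset^N$, and choose $g\in\Phi$ in the interior of $\sigma$. All the points $g+nf$ lie in $\sigma\cap\Zset^N=\Phi$, so again $f\in\Phi$.
\end{proof}

\subsection{Cayley--Hamilton structures and maximality}

\begin{proof}[Proof of Theorem C]
(1) The reduced trace of each $T_\Sigma$ is the restriction of that of $\FF$. By \eqref{red}, it preserves each $\BA_\Sigma(\Phi_\Sigma)$ and hence $\BA$. Apply Lemma \ref{restrict}. If $\Phi_\Sigma$ generates $\Zset^N$, then the center of $\BA_\Sigma(\Phi_\Sigma)$ is its intersection with $Q$, by Proposition \ref{one} and Lemma \ref{criterion}.

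For (2) and (3), replace $\Zset^N$ by $\uP$ and $\FF$ by the skew field of fractions of $\BA(\uP)$. Then (2) follows from the argument for (1) and Lemma \ref{bimodule}(1). Sufficiency in (3) follows from Proposition \ref{one} and Lemma \ref{monoid}.

For necessity, let $\BA(\Phi)$ be maximal. Suppose that $c_0c^n\in A$ and $g+nf\in\Phi$ for all $n$, where $c_0,c\in K^\times$ and $f\in\uP$. By \eqref{conj}, the sum $R=\sum_{n\geq0}(cx^f)^n\BA(\Phi)$ is a ring, and $c_0x^gR\subseteq\BA(\Phi)$. Hence $cx^f\in\BA(\Phi)$. The cases $(f,g)=(0,0)$ and $c=c_0=1$ show that $A$ and $\Phi$ are completely integrally closed. Apply Lemma \ref{monoid}.
\end{proof}

\begin{remark}\label{linear}
In \cite[Theorem C(5)]{HLY} the central subalgebra is taken to be $\bigcap_\Sigma\ZZ(\BA_\Sigma(\Phi_\Sigma))$. The trace need not be linear over this ring. For instance, let $\Theta=\{\Sigma\}$ and $\Phi_\Sigma=\Nset e_1$, with $x_1\notin Q$. Then $\BA=A[x_1]$ is commutative, but $\tr_{\red}(x_1)=0\neq x_1\tr_{\red}(1)$.
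\end{remark}

\end{document}
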